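\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Sc{\mathscr S}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\def\Im{\mathop{\rm Im}\nolimits}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of very weak well-posedness]{An elementary proof of Schwartz very weak well-posedness for Schr\"odinger type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arias Junior, Ascanelli, Cappiello and Garetto proved that Schr\"odinger type equations with tempered distributions as lower order coefficients have a Schwartz very weak solution, unique up to negligible nets. We give a short, self-contained proof of their theorem which needs neither the pseudodifferential calculus nor the sharp G{\aa}rding inequality. The Sobolev estimate comes from $2n$ scalar weights, one for each of $2n$ frequency cones. Rapid decay is then read off from the free equation.
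\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger type operator is a perturbation of the free Schr\"odinger operator by lower order terms,
\begin{equation}\label{op}
S=D_t-\triangle+B,\qquad B=\sum_{j=1}^n c_j(t,x)D_{x_j}+c_0(t,x),\qquad D=-i\partial .
\end{equation}
When the $c_j$ are complex-valued, smoothness and boundedness do not suffice for the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Su(t,x)=f(t,x), & t\in[0,T],\ x\in\R^n,\\
u(0,x)=g(x), & x\in\R^n,
\end{cases}
\end{equation}
to be well-posed in Sobolev spaces, see \cite{Ich}. Well-posedness does hold if the imaginary parts of $c_1,\dots,c_n$ also decay fast enough at infinity. The usual proof combines a pseudodifferential change of unknown with the sharp G{\aa}rding inequality, see \cite{Doi,KB} and the lectures \cite{Kenig}.

\medskip

Here we are concerned with the singular case
\begin{equation}\label{hyp}
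c_0,\dots,c_n,f\in C([0,T];\Sc'(\R^n)),\qquad g\in\Sc'(\R^n),
\end{equation}
in which the products in \eqref{op} may be meaningless. Following Garetto and Ruzhansky \cite{GR}, one regularises the problem and studies the resulting net of solutions. Arias Junior, Ascanelli, Cappiello and Garetto, continuing their work \cite{AACG1}, proved in \cite[Theorem 2.7]{AACG2} that \eqref{CP} is $\Sc$-very weakly well-posed under \eqref{hyp}.

Theirs is the only proof we know of. It obtains decay by conjugating $S$ with $\langle x\rangle^s$, where $\langle x\rangle=(1+|x|^2)^{1/2}$, and this creates a first order term with the critical decay $\langle x\rangle^{-1}$. Two pseudodifferential conjugations based on \cite{KB} follow, one of them of positive order. Each conjugating operator is inverted by a Neumann series with a large parameter, and the regularisation parameter is tracked through the remainders of the calculus and the sharp G{\aa}rding inequality.

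\medskip

We prove the same theorem without these constructions. The steps are the following.
\begin{enumerate}
\item We cover the frequency space by $2n$ cones around the coordinate half-axes. Waves with frequencies in one cone all advance along its axis. A scalar weight which decreases along that axis therefore absorbs the first order terms. One integration by parts and Plancherel's theorem give the $H^m$ estimate, with an explicit constant.
\item The regularised coefficients are Schwartz functions, so $Bu$ is a Schwartz function as soon as $u\in H^\infty=\bigcap_m H^m$. Thus $u$ solves the \emph{free} equation with Schwartz data, and no energy estimate with polynomial weights is needed.
\item For a slowly varying regularisation the constant in the estimate is $O(\eps^{-1})$. This gives both existence and uniqueness.
\end{enumerate}

The ingredients of the first step have a history. Monotone weights go back to Kato \cite{Kato}, and our energy is an elementary substitute for the exponential multipliers of Doi \cite{Doi} and Kajitani and Baba \cite{KB}, see also Chihara \cite{Chi}. The closest arguments we know are two. Dawson, McGahagan and Ponce \cite{DMP} combine a monotone weight with commutator estimates for the projections on positive and negative frequencies, in dimension one. Marzuola, Metcalfe and Tataru \cite[Section 4]{MMT} localise frequencies near the coordinate axes to prove local smoothing for small perturbations of $\triangle$. What shortens the argument here is that the cutoff to a cone, and the symbol which measures the failure of positivity, are the positive and negative parts of one Lipschitz function. The third step follows \cite[Section 4]{AACG2}. No result of these papers is used in the proof.

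\medskip

Section \ref{sec:main} contains the definitions and the main theorem. In Section \ref{sec:reg} we state the $H^m$ estimate and solve the regularised problem, and in Section \ref{sec:back} we deduce the theorem. The $H^m$ estimate is proved in Section \ref{sec:energy}. Section \ref{sec:cons} treats consistency with classical solutions, and the Appendix supplies the standard bounds for regularisations.

\section{Very weak solutions of Schwartz type and main result}\label{sec:main}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R^n)$, the latter being linear in the first entry. The topology of $\Sc=\Sc(\R^n)$ is given by the norms
$$
|v|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\beta D^\alpha v\|,\qquad k\in\N_0 .
$$
For $v\in C([0,T];\Sc)$ the symbol $|v|_k$ includes the supremum over $t$. For the coefficients of \eqref{op} we put $|c|_k=\sum_{j=0}^n|c_j|_k$. Functions of $x$ alone are regarded as constant in $t$.

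The next two definitions are those of \cite{AACG2}. They do not depend on the family of seminorms chosen to describe the topology of $\Sc$.

\begin{Def}
A net $(v_\eps)_{\eps\in(0,1]}$ in $C([0,T];\Sc)$ is called
\begin{itemize}
\item[(i)] $\Sc$-moderate if for every $k$ there is $N$ with $\sup_\eps\eps^N|v_\eps|_k<\infty$;
\item[(ii)] $\Sc$-negligible if $\sup_\eps\eps^{-q}|v_\eps|_k<\infty$ for all $k$ and $q$.
\end{itemize}
\end{Def}

By a regularisation of $w\in C([0,T];\Sc')$ we mean a net $(w_\eps)_\eps$ in $C([0,T];\Sc)$ such that $w_\eps(t)\to w(t)$ in $\Sc'$ for each $t$, as $\eps\to0^+$. The regularisations used in \cite{AACG2} are
\begin{equation}\label{moll}
w_\eps(t,x)=\phi(\omega(\eps)x)\,\big(\psi_{\omega(\eps)}*w(t)\big)(x),\qquad \psi_\delta(x)=\delta^{-n}\psi(x/\delta).
\end{equation}
Here $\phi,\psi\in\Sc$ satisfy $\phi(0)=\int\psi=1$, and $\omega$ is a positive scale: a bounded function on $(0,1]$ which tends to $0$ with $\eps$ and is bounded below by a positive multiple of a power of $\eps$. By Lemma \ref{lem:moll}, formula \eqref{moll} does define a regularisation, and there is $N$ such that
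\begin{equation}\label{mollbound}
\sup_\eps\ \omega(\eps)^{N+k}|w_\eps|_k<\infty,\qquad k\in\N_0 .
\end{equation}
In particular this regularisation is $\Sc$-moderate.

\begin{Def}
An $\Sc$-moderate net $(u_\eps)_\eps$ is an $\Sc$-very weak solution of \eqref{CP} if, for some $\Sc$-moderate regularisations $(c_{j,\eps})_\eps$, $(f_\eps)_\eps$, $(g_\eps)_\eps$ of $c_j$, $f$, $g$ and all $\eps\in(0,1]$,
\begin{equation}\label{CPeps}
S_\eps u_\eps=f_\eps,\qquad u_\eps(0)=g_\eps ,
\end{equation}
where $S_\eps=D_t-\triangle+B_\eps$ is the operator \eqref{op} with coefficients $c_{j,\eps}$.
\end{Def}

We call a positive scale \emph{slow} if
\begin{equation}\label{slow}
\omega(\eps)^{-k}=o(\log\log\eps^{-1})\quad\text{as }\eps\to0^+,\quad\text{for every }k\in\N_0 .
\end{equation}
The scale of \cite{AACG2}, equal to $(\log\log\log\log\eps^{-1})^{-1}$ for small $\eps$, is slow. So is the scale with one logarithm fewer. We can now state the main result.

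\begin{Th}\label{main}
Assume \eqref{hyp}. Then \eqref{CP} is $\Sc$-very weakly well-posed. More precisely, regularise the coefficients by \eqref{moll}, with any $\phi,\psi$ and any slow scale. Let $(f_\eps)_\eps$ and $(g_\eps)_\eps$ be any $\Sc$-moderate regularisations of the data, for instance \eqref{moll} with any positive scale.
\begin{itemize}
\item[(i)] For each $\eps$ the problem \eqref{CPeps} has exactly one solution $u_\eps\in C([0,T];\Sc)$, and $(u_\eps)_\eps$ is an $\Sc$-very weak solution of \eqref{CP}.
\item[(ii)] Let $(c'_{j,\eps})_\eps$, $(f'_\eps)_\eps$, $(g'_\eps)_\eps$ differ from these regularisations by $\Sc$-negligible nets. Then {\rm(i)} holds for them too, and the corresponding solution $(u'_\eps)_\eps$ differs from $(u_\eps)_\eps$ by an $\Sc$-negligible net.
\end{itemize}
\end{Th}

\begin{Rem}
As in \cite[Section 4.2]{AACG2}, uniqueness refers to coefficients regularised on a slow scale. It fails if arbitrary moderate regularisations of the coefficients are allowed. Indeed, let $n=1$. The Schwartz function $h(y)=1/\cosh(e^{-i\pi/4}y)$ satisfies $h''=-ih+2ih^3$. Put $h_\eps(x)=h((x-\eps^{-1})/\eps)$. Then $c_{1,\eps}=0$ and $c_{0,\eps}=2i\eps^{-2}h_\eps^2$ are moderate regularisations of $0$, and $u_\eps=e^{(t-T)/\eps^2}h_\eps$ is a moderate solution of $S_\eps u_\eps=0$. It is negligible at $t=0$ but not at $t=T$.
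\end{Rem}

\section{Solving the regularised problem}\label{sec:reg}

In this section and in Section \ref{sec:energy} we drop the index $\eps$ and assume $c_j\in C([0,T];\Sc)$ for $j=0,\dots,n$. In both sections, constants $C$ depend only on $n$ and $T$, and constants $C_k$, $C_m$ depend also on their index. They may change from line to line.

To construct solutions we truncate the derivatives in $B$. For $1\le R\le\infty$ let
$$
d_j^R(\xi)=\max\{-R,\min\{\xi_j,R\}\},\qquad B^R=\sum_{j=1}^n c_j\,d^R_j(D)+c_0,
$$
and $S^R=D_t-\triangle+B^R$, so that $S^\infty=S$. The function $d^R_j$ has Lipschitz constant $1$, and
\begin{equation}\label{trunc}
|d_j^R(\xi)|\le|\xi|,\qquad |d_j^{R'}(\xi)-d_j^R(\xi)|\le|\xi|^2/R\quad\text{for }R\le R'\le\infty .
\end{equation}
The following a priori estimate is proved in Section \ref{sec:energy}.

\begin{Prop}\label{energy}
Let $m\ge1$ be an integer and $1\le R\le\infty$. Every $u\in C^1([0,T];H^\infty)$ satisfies
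$$
\sup_t\|u(t)\|_{H^m}\le\exp\big(e^{C_m(1+|c|_{m+n+2})}\big)\Big(\|u(0)\|_{H^m}+\sup_t\|S^Ru(t)\|_{H^m}\Big).
$$
\end{Prop}

Although it involves no weights, it yields well-posedness in $\Sc$.

\begin{Th}\label{schwartz}
For $f\in C([0,T];\Sc)$ and $g\in\Sc$, the problem \eqref{CP} has exactly one solution $u\in C([0,T];\Sc)$. For every $k\in\N_0$,
\begin{equation}\label{Sest}
|u|_k\le\exp\big(e^{C_k(1+|c|_{k+n+3})}\big)\big(|g|_{k+1}+|f|_{k+1}\big).
\end{equation}
\end{Th}

\begin{proof}
A solution in $C([0,T];\Sc)$ lies in $C^1([0,T];H^\infty)$ by the equation. Uniqueness thus follows from Proposition \ref{energy} with $R=\infty$.

\smallskip
\emph{Existence in $H^\infty$.} Consider Duhamel's equation
\begin{equation}\label{duhamel}
u^R(t)=e^{it\triangle}g+i\int_0^te^{i(t-\tau)\triangle}(f-B^Ru^R)(\tau)\,d\tau .
\end{equation}
For $R<\infty$ the operator $B^R(t)$ is bounded on each $H^m$ and continuous in $t$, while $e^{it\triangle}$ is unitary on $H^m$. Hence Picard's iteration for \eqref{duhamel} converges in $C([0,T];H^m)$ for all $m$. Its limit $u^R$ belongs to $C^1([0,T];H^\infty)$ and satisfies $S^Ru^R=f$, $u^R(0)=g$.

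By Proposition \ref{energy}, the family $(u^R)$ is bounded in every $C([0,T];H^m)$. By \eqref{trunc}, for $R\le R'<\infty$ we then have
$$
S^R(u^R-u^{R'})=(B^{R'}-B^R)u^{R'}=O(1/R)
$$
in each of these spaces. Proposition \ref{energy} now gives $u^R-u^{R'}=O(1/R)$. So $u^R$ converges in $C([0,T];H^\infty)$ as $R\to\infty$. The limit $u$ satisfies \eqref{duhamel} with $R=\infty$. It therefore lies in $C^1([0,T];H^\infty)$ and solves \eqref{CP}.

\smallskip
\emph{Rapid decay.} Apply Leibniz' rule to $x^\beta D^\alpha(Bu)$ and let the powers of $x$ fall on the coefficients. Since $H^n\subset L^\infty$, we get $Bu\in C([0,T];\Sc)$ and
\begin{equation}\label{Bu}
|Bu|_k\le C_k|c|_{k+n}\sup_t\|u(t)\|_{H^{k+1}} .
\end{equation}
The group $e^{it\triangle}$ is strongly continuous on $\Sc$. The identity $x_je^{it\triangle}=e^{it\triangle}(x_j+2tD_{x_j})$ shows that $|e^{it\triangle}v|_k\le C_k|v|_k$ for $|t|\le T$. Hence \eqref{duhamel} with $R=\infty$ gives $u\in C([0,T];\Sc)$ and
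$$
|u|_k\le C_k\Big(|g|_k+|f|_k+|c|_{k+n}\sup_t\|u(t)\|_{H^{k+1}}\Big).
$$
Proposition \ref{energy} with $m=k+1$ turns this into \eqref{Sest}.
\end{proof}

\section{Back to the original problem}\label{sec:back}

We now prove Theorem \ref{main}. By \eqref{mollbound} and \eqref{slow}, the nets of coefficients are moderate and satisfy
\begin{equation}\label{slowc}
|c_\eps|_k=o(\log\log\eps^{-1})\quad\text{as }\eps\to0^+,\qquad k\in\N_0 .
\end{equation}
The estimates below use nothing else about them.

\subsection{Existence}
Theorem \ref{schwartz} provides the unique solution $u_\eps$ of \eqref{CPeps}. Fix $k$. By \eqref{slowc}, the constant in \eqref{Sest} is at most $\exp(e^{\log\log\eps^{-1}})=\eps^{-1}$ for small $\eps$. By moderateness it is bounded for the remaining $\eps$. So there is $M_k$, independent of $\eps$, such that
\begin{equation}\label{key}
|v|_k\le M_k\,\eps^{-1}\big(|v(0)|_{k+1}+|S_\eps v|_{k+1}\big)\qquad\text{for all }v\in C^1([0,T];\Sc).
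\end{equation}
Taking $v=u_\eps$ shows that $(u_\eps)_\eps$ is moderate. This proves (i).

\subsection{Uniqueness}
Adding a negligible net preserves moderateness, the limit in $\Sc'$ and the property \eqref{slowc}. The previous argument therefore applies to the perturbed problem, and $(u'_\eps)_\eps$ exists and is moderate. The difference $v_\eps=u_\eps-u'_\eps$ satisfies
$$
S_\eps v_\eps=f_\eps-f'_\eps+(B'_\eps-B_\eps)u'_\eps,\qquad v_\eps(0)=g_\eps-g'_\eps .
$$
By \eqref{key} and \eqref{Bu},
$$
|v_\eps|_k\le M_k\,\eps^{-1}\Big(|g_\eps-g'_\eps|_{k+1}+|f_\eps-f'_\eps|_{k+1}+C_k|c_\eps-c'_\eps|_{k+n+1}\,|u'_\eps|_{k+2}\Big).
$$
The right-hand side is $O(\eps^q)$ on $(0,1]$ for every $q$. This proves (ii). \qed

\section{Proof of Proposition \ref{energy}}\label{sec:energy}

\subsection{Lipschitz multipliers}
If $a(x)=\int e^{ix\cdot\zeta}\,d\mu(\zeta)$ for a complex measure $\mu$ on $\R^n$, we set
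$$
\|a\|_\A=\int(1+|\zeta|)\,d|\mu|(\zeta).
$$
Clearly $\|a\|_{L^\infty}\le\|a\|_\A$. Fourier inversion and the Cauchy--Schwarz inequality, in $\R^n$ and in $\R$ respectively, give
\begin{equation}\label{Anorm}
\|a\|_\A\le C\|a\|_{H^{n+1}(\R^n)},\qquad \|h(\nu\cdot x)\|_\A\le C\|h\|_{H^2(\R)}\quad\text{for }|\nu|=1 .
\end{equation}
In the second case $\mu$ is carried by the line $\R\nu$. We need two standard bounds.

\begin{Lemma}\label{comm}
Let $p:\R^n\to\R$ have Lipschitz constant $L$, let $\|a\|_\A<\infty$ and let $v\in H^1$. Then
\begin{itemize}
\item[(i)] $\|[p(D),a]v\|\le L\|a\|_\A\|v\|$;
\item[(ii)] $|(a\,p(D)v,v)|\le\|a\|_\A\big\{(|D|v,v)+\|v\|^2\big\}$, provided that $|p(\xi)|\le|\xi|$.
\end{itemize}
\end{Lemma}

\begin{proof}
The integral $av=\int e^{ix\cdot\zeta}v\,d\mu(\zeta)$ converges in $H^1$, so it suffices to treat $a=e^{ix\cdot\zeta}$. In that case $[p(D),a]=a\{p(D+\zeta)-p(D)\}$, which gives (i). With the unitary Fourier transform, the left-hand side of (ii) is at most
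\begin{align*}
\int|\xi|\,|\widehat v(\xi)|\,|\widehat v(\xi+\zeta)|\,d\xi
&\le\frac12\int|\xi|\big(|\widehat v(\xi)|^2+|\widehat v(\xi+\zeta)|^2\big)\,d\xi\\
&\le(|D|v,v)+\frac{|\zeta|}2\|v\|^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The estimate in one cone}
Let $\nu$ range over the $2n$ unit vectors $\pm e_1,\dots,\pm e_n$, and put
$$
\ell_\nu(\xi)=2\sqrt n\,\nu\cdot\xi-|\xi|,\qquad \ell_\nu^\pm=\max\{\pm\ell_\nu,0\}.
$$
The functions $\ell_\nu^\pm$ have Lipschitz constant at most $3\sqrt n$, and $\ell_\nu^-\ell_\nu^+=0$. Since $\max_\nu\nu\cdot\xi\ge|\xi|/\sqrt n$, we have
\begin{equation}\label{cover}
|\xi|\le\max_\nu\ell_\nu^+(\xi)\le3\sqrt n\,|\xi| .
\end{equation}

Fix $m\ge1$ and $R$, and write $d_j=d_j^R$. By \eqref{Anorm} we can choose $K=C(1+|c|_{m+n+2})$, with $C\ge1$, so that
\begin{equation}\label{K}
\sum_{j=1}^n\big\|\langle\nu\cdot x\rangle^2c_j(t)\big\|_\A\le K\qquad\text{for all $t$ and $\nu$}.
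\end{equation}
Define
$$
W_\nu(x)=e^{-2\sqrt n\,K\arctan(\nu\cdot x)},\qquad P=-\triangle+\sum_{j=1}^nc_j\,d_j(D).
$$
The next lemma replaces both the change of unknown and the sharp G{\aa}rding inequality.

\begin{Lemma}\label{cone}
If $v\in H^2$ and $\ell_\nu^-(D)v=0$, then $\Im(Pv,W_\nu v)\le e^{CK}\|v\|^2$ for all $t\in[0,T]$.
\end{Lemma}

\begin{proof}
Put $a=W_\nu^{1/2}\langle\nu\cdot x\rangle^{-1}$, $b_j=\langle\nu\cdot x\rangle^2c_j$ and $z=av$. Then
$$
\nabla W_\nu=-2\sqrt n\,Ka^2\nu,\qquad W_\nu c_j=a^2b_j,\qquad\|z\|\le\|a\|_\A\|v\| .
$$
Moreover $a=h(\nu\cdot x)$ with $h(s)=e^{-\sqrt nK\arctan s}\langle s\rangle^{-1}$. The functions $h,h',h''$ are bounded in modulus by $e^{CK}\langle s\rangle^{-1}$, so \eqref{Anorm} gives $\|a\|_\A\le e^{CK}$.

We integrate by parts in the second order term. Since $W_\nu|\nabla v|^2$ and $a(\nu\cdot\nabla a)|v|^2$ are real,
\begin{align*}
\Im(-\triangle v,W_\nu v)&=-2\sqrt n\,K\,\Im\int a^2(\nu\cdot\nabla v)\,\overline v\,dx\\
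&=-2\sqrt n\,K\,\Im\int(\nu\cdot\nabla z)\,\overline z\,dx=-2\sqrt n\,K\,(\nu\cdot Dz,z).
\end{align*}
For the first order terms we write
$$
(c_jd_j(D)v,W_\nu v)=(b_j\,a\,d_j(D)v,z)=(b_jd_j(D)z,z)-(b_j[d_j(D),a]v,z).
$$
Lemma \ref{comm} and \eqref{K} then give
$$
\sum_{j=1}^n|(c_jd_j(D)v,W_\nu v)|\le K(|D|z,z)+2K\|a\|_\A^2\|v\|^2 .
$$
Adding the two contributions, we obtain
$$
\Im(Pv,W_\nu v)\le-K(\ell_\nu(D)z,z)+2K\|a\|^2_\A\|v\|^2 .
$$
Finally, $-\ell_\nu\le\ell_\nu^-$ and $\ell_\nu^-(D)v=0$. By Plancherel's theorem and Lemma \ref{comm}(i),
$$
-(\ell_\nu(D)z,z)\le(\ell^-_\nu(D)z,z)=([\ell_\nu^-(D),a]v,z)\le3\sqrt n\,\|a\|_\A^2\|v\|^2 .
$$
The lemma follows, because $\|a\|_\A\le e^{CK}$ and $K\ge1$.
\end{proof}

\subsection{The $H^m$ energy estimate}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $f=S^Ru$. For each $\nu$ and each $|\alpha|\le m-1$ put $Q_{\nu\alpha}=\ell_\nu^+(D)D^\alpha$, and define
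$$
E(t)=\|u(t)\|^2+\sum_{\nu,\alpha}\int W_\nu\,|Q_{\nu\alpha}u(t)|^2\,dx .
$$
Since $e^{-CK}\le W_\nu\le e^{CK}$, it follows from \eqref{cover} that
\begin{equation}\label{equiv}
e^{-C_mK}\|u\|_{H^m}^2\le E\le e^{C_mK}\|u\|_{H^m}^2 .
\end{equation}

Fix $Q=Q_{\nu\alpha}$ and let $v=Qu$. Fourier multipliers commute with each other, so
$$
D_tv+Pv=F,\qquad F=Q(f-c_0u)-\sum_{j=1}^n[Q,c_j]\,d_j(D)u .
$$
We have
$$
[Q,c_j]=\ell_\nu^+(D)[D^\alpha,c_j]+[\ell_\nu^+(D),c_j]D^\alpha .
$$
Both terms map $H^{m-1}$ to $L^2$ with norm at most $C_m|c|_{m+n}$. For the first this is Leibniz' rule, and for the second it is Lemma \ref{comm}(i) together with \eqref{Anorm}. Hence
$$
\|F\|\le C_m\big(\|f\|_{H^m}+K\|u\|_{H^m}\big).
$$
As $\ell_\nu^-\ell_\nu^+=0$, Lemma \ref{cone} applies to $v$. It gives
$$
\frac d{dt}\int W_\nu|v|^2\,dx=2\Im(Pv-F,W_\nu v)\le e^{C_mK}\big(\|u\|_{H^m}^2+\|f\|_{H^m}^2\big).
$$
The same bound holds for $\frac d{dt}\|u\|^2=2\Im(B^Ru-f,u)$, because $m\ge1$. Summing and using \eqref{equiv}, we find
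$$
E'\le e^{C_mK}(E+\sigma),\qquad \sigma=\sup_t\|f(t)\|^2_{H^m}.
$$
Therefore $E(t)+\sigma\le\exp(Te^{C_mK})(E(0)+\sigma)$. By \eqref{equiv} and the choice of $K$, this is the required estimate. None of the constants depends on $R$.
\end{proof}

\section{Consistency in the case of regular coefficients}\label{sec:cons}

The estimate \eqref{Sest} also recovers the consistency result of \cite[Section 6]{AACG2}.

\begin{Prop}
Let $c_0,\dots,c_n,f\in C([0,T];\Sc)$ and $g\in\Sc$ be regularised by \eqref{moll}, with any mollifiers and any positive scales. Then the solutions $u_\eps$ of \eqref{CPeps} converge in $C([0,T];\Sc)$ to the solution $u$ of \eqref{CP}.
\end{Prop}

\begin{proof}
The operators $w\mapsto\phi(\delta\,\cdot)(\psi_\delta*w)$ tend to the identity pointwise on $\Sc$ as $\delta\to0^+$. By the Banach--Steinhaus theorem the convergence is uniform on compact sets. So the regularised coefficients and data converge in every norm $|\cdot|_k$, and the constant in \eqref{Sest} for $S_\eps$ stays bounded as $\eps\to0^+$. Now
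$$
S_\eps(u_\eps-u)=f_\eps-f+(B-B_\eps)u,\qquad(u_\eps-u)(0)=g_\eps-g ,
$$
and \eqref{Sest} and \eqref{Bu} give $|u_\eps-u|_k\to0$ for all $k$.
\end{proof}

\appendix

\section{Regularising tempered distributions}

The following lemma is standard, cf.\ \cite[Appendix A]{AACG2}. We include its proof so that the paper is self-contained.

\begin{Lemma}\label{lem:moll}
Let $w\in C([0,T];\Sc')$, let $\phi,\psi$ be as in \eqref{moll}, and fix $\delta_0>0$. For $0<\delta\le\delta_0$ put $w^\delta(t)=\phi(\delta\,\cdot)(\psi_\delta*w(t))$. Then $w^\delta\in C([0,T];\Sc)$, and there is $N$ such that $\sup_\delta\delta^{N+k}|w^\delta|_k<\infty$ for all $k$. Moreover $w^\delta(t)\to w(t)$ in $\Sc'$ for each $t$, as $\delta\to0^+$.
\end{Lemma}

\begin{proof}
In this proof constants may depend on $w,\phi,\psi$ and $\delta_0$. By the Banach--Steinhaus theorem there is $r\in\N_0$ such that
$$
|\langle w(t),\varphi\rangle|\le C\sum_{|\gamma|\le r}\sup_y\,\langle y\rangle^r|\partial^\gamma\varphi(y)|,\qquad t\in[0,T],\ \varphi\in\Sc .
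$$
Take $\varphi(y)=(D^\alpha\psi_\delta)(x-y)$ and use $\langle y\rangle\le C\langle x\rangle\langle(x-y)/\delta\rangle$. This gives
$$
|D^\alpha(\psi_\delta*w(t))(x)|\le C_\alpha\,\delta^{-n-r-|\alpha|}\langle x\rangle^r .
$$
Also $|D^\gamma\{\phi(\delta x)\}|\le C_{\gamma,s}\,\delta^{-s}\langle x\rangle^{-s}$ for every $s\ge0$. Leibniz' rule with $s=|\beta|+r+n$ yields
$$
|x^\beta D^\alpha w^\delta(t,x)|\le C_{\alpha,\beta}\,\delta^{-2n-2r-|\alpha|-|\beta|}\langle x\rangle^{-n}.
$$
Since $\langle x\rangle^{-n}\in L^2$, the stated bound holds with $N=2n+2r$. For fixed $x$ the function $D^\alpha w^\delta(t,x)$ is continuous in $t$, so dominated convergence gives $w^\delta\in C([0,T];\Sc)$. Finally, with $\check\psi(x)=\psi(-x)$,
$$
\langle w^\delta(t),\varphi\rangle=\big\langle w(t),\check\psi_\delta*(\phi(\delta\,\cdot)\varphi)\big\rangle ,
$$
and the test function on the right tends to $\varphi$ in $\Sc$.
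\end{proof}

\end{document}
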